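# Adaptive Distributed Detection: Fundamental Limits of Tracking and a Diffusion Strategy That Attains Them

Claude

*Autonomous unpublished manuscript*

**Abstract.** A network of agents must decide, at every instant, which of several hypotheses is in force, while the hypothesis changes from time to time. Earlier analyses describe particular algorithms, chiefly diffusion with a constant step-size. This work determines what the best decentralized strategy can do. Three main results are established. First, consider an arbitrary law of the drift whose changes are at least logarithmically far apart. The smallest expected number of errors is obtained by charging each change the entropy of its time of occurrence, divided by the Kullback-Leibler divergence between the new and the old hypothesis. This is exact up to a constant per change. Second, for Markov drift of rate $\varepsilon$, the optimal error probability of each agent is computed up to $o(\varepsilon)$. The topology enters only through an information-weighted mean of graph distances. Third, replacing the step-size of diffusion by a clipping operation attains this limit up to $O(\varepsilon)$, with no increase in communication. Linear diffusion is shown to adapt strictly more slowly, whatever its local statistic and threshold.

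## I. Overview

An adaptive detector has two competing tasks: it should rarely err while the state of nature is constant, and it should react quickly when the state changes. Matta, Braca, Marano and Sayed [1] quantified this tension for diffusion networks. With step-size $\mu$, the steady-state error decays exponentially in $1/\mu$, while adaptation takes a time of order $1/\mu$. The error exponent is that of a centralized recursion with the same step-size.

That benchmark is itself a particular algorithm. It leaves open how well a drifting hypothesis can be tracked at all, how much the lack of a fusion center costs, and whether a rule as simple as diffusion can reach the limit. We answer these three questions.

### A. Related Work

The analysis of [1] was refined in [2] and extended to several hypotheses under the name of adaptive social learning [3], [4]. For a slow Markov drift of rate $\varepsilon$, adaptive social learning attains an error probability of order $\varepsilon\ln(1/\varepsilon)$ [5]. A diffusion version of the hidden Markov filter is studied in [6]. For a hypothesis that never changes, the best decentralized error probability was recently found in [7]. It exceeds the centralized one by a persistent factor that depends on graph distances. We use the same model of information flow as [7].

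For a single observer and Markov drift, Khasminskii and Zeitouni [8] found the leading term of the optimal error probability, and Golubev [9] treated quadratic loss. To our knowledge, neither the law for general drift nor the second term of the Markov expansion was previously known.

### B. Origin of the Methods

It is classical that a code for a switching source pays the description length of the switching pattern [10], [11], and that the redundancy of a Bayes mixture is a mutual information [12]; see also [13] for slow Markov chains. Those results concern soft predictions under logarithmic loss. The new step here is to show that hard decisions lose only a constant per change.

The Markov expansion uses the Shiryaev-Roberts sum from quickest detection [14] and a renewal argument in the style of Goldie [15]. Barriers on a log-likelihood ratio go back to Page's test and appear in [16], [17], and our strategy is a max-plus relative of the filter in [6]. The contribution on this side is the proof of optimality over a network.

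**Notation.** Logarithms are natural. The symbols $\mathbb P_j$ and $\mathbb E_j$ refer to data drawn under hypothesis $j$. Constants $C$, and those implied by $O(\cdot)$, may depend on the observation model, the network, and the matrices $A$ and $Q$ introduced below. They do not depend on the horizon, on $\varepsilon$, on the clipping level, or otherwise on the drift.

## II. Preliminaries and Main Results

There are $S$ agents on a strongly connected directed graph, and $M\ge2$ hypotheses. In slot $n$ the hypothesis is $\theta_n$ and agent $\ell$ observes $d_\ell(n)$. Given the whole sequence of hypotheses, the observations are independent across agents and slots, and $d_\ell(n)$ has density $f_{\ell,\theta_n}$. We write $d(n)$ for all data of slot $n$, $d^n$ for all data up to slot $n$, and $f_j=\prod_\ell f_{\ell,j}$.

Let $D_\ell(j\|i)$ be the Kullback-Leibler divergence of $f_{\ell,j}$ from $f_{\ell,i}$, and let $D(j\|i)=\sum_\ell D_\ell(j\|i)$. Two assumptions hold throughout.

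1. The densities of each agent have a common support. Their log-ratios have moment generating functions that are finite on $\mathbb R$ under every hypothesis.
2. $D(j\|i)>0$ for $i\ne j$. No single agent needs to be able to identify the hypothesis.

In particular, $\rho\triangleq\max_{i\ne j}\int\sqrt{f_if_j}<1$.

### A. Protocols and Performance

In each slot, every agent observes its datum, sends messages to its neighbors, and then makes a decision $\hat\theta_k(n)$. A *protocol* is any such procedure. It may be randomized, and messages may have any size.

Let $\delta_{k\ell}$ be the number of hops from $\ell$ to $k$ minus one, with $\delta_{kk}=0$, and let $R=\max\delta_{k\ell}$. The decision $\hat\theta_k(n)$ can depend on $d_\ell(m)$ only if $m\le n-\delta_{k\ell}$. Flooding delivers all of these data.

Over a horizon of $N\ge2$ slots, we consider the expected number of errors and its divergence-weighted version:

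$$
X_k=\sum_{n=1}^N\mathbb P[\hat\theta_k(n)\ne\theta_n],\qquad W_k=\sum_{n=1}^N\mathbb E\,D(\theta_n\|\hat\theta_k(n)).\tag{1}
$$

The changes occur at times $\nu_1<\dots<\nu_K$, where $\theta_{\nu_s}\ne\theta_{\nu_s-1}$. We call $\theta_{\nu_s}$ the destination of the $s$-th change and set $D_s=D(\theta_{\nu_s}\|\theta_{\nu_s-1})$.

### B. Main Results

The central conclusion, made precise in Theorem 2, is the following law for the best protocol:

$$
\boxed{\text{errors per change}=\frac{\text{entropy of the time of the change}}{D(\text{new}\,\|\,\text{old})}+O(1)}\tag{2}
$$

It has three ramifications.

First, the difficulty of tracking is governed by how unpredictable the changes are. Their frequency matters to the cost of a change only through this entropy.

Second, the topology is confined to the $O(1)$ term. For Markov drift we compute that term exactly (Theorem 3).

Third, for Markov drift and for worst-case drift, the law is attained by a recursion with the cost of ordinary diffusion (Theorem 4).

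## III. Arbitrary Drift

We begin with a result that needs no assumption on the drift. Let $I$ be the mutual information between $\theta^N=(\theta_1,\dots,\theta_N)$ and $d^N$.

**Theorem 1** *(Weighted errors and information). For any law of $\theta^N$ and every agent $k$,*

$$
\boxed{\inf_{\rm protocols}W_k=I+O(\mathbb EK+1)}\tag{3}
$$

*One protocol attains the upper bound at all agents.*

*Proof:* See Appendix A. $\square$

The next theorem counts the errors themselves and expresses the answer through the law of the drift. Call a sequence *separated* if consecutive changes are at least

$$T=\lceil 2\ln N/\ln(1/\rho)\rceil$$

slots apart. Let $H_s$ be the entropy of the conditional law of $\nu_s$, given $\theta_1$, the times and destinations of the first $s-1$ changes, the fact that an $s$-th change occurs, and its destination. Thus $H_s$ is a function of these conditioning variables. Let $H(\theta^N)$ be the entropy of the whole sequence.

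**Theorem 2** *(Law of adaptation). For any law on separated sequences and every agent $k$,*

$$
\boxed{\inf_{\rm protocols}X_k=\mathbb E\sum_{s=1}^K\frac{H_s}{D_s}+O(\mathbb EK+1)}\tag{4}
$$

*and*

$$
\inf_{\rm protocols}W_k=H(\theta^N)+O(\mathbb EK+1).\tag{5}
$$

*One protocol attains both upper bounds at all agents.*

*Proof:* See Appendix B. $\square$

### A. Implications for Unknown Drift

The theorems also describe what is possible without a prior. Write $W_k(\theta)$ for the weighted loss on a fixed sequence $\theta$, and $K(\theta)$ for its number of changes.

**Corollary 1** *(Achievable losses are code lengths).*

*i) If $\sum_\theta e^{-\lambda(\theta)}\le1$, there is a protocol such that, for all $k$ and all $\theta$,*

$$
W_k(\theta)\le\lambda(\theta)+C\,(K(\theta)+1).\tag{6}
$$

*ii) Every protocol satisfies, at every agent,*

$$
\sum_{\theta\ \rm separated}e^{-W_k(\theta)-C(K(\theta)+1)}\le1.\tag{7}
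$$

*Proof:* Fix $k$. Under any prior, $I\le H(\theta^N)\le\mathbb E\lambda(\theta^N)$. By Theorem 1, some protocol then satisfies (6) on average. The loss vectors of randomized protocols form a convex subset of a finite-dimensional space. The minimax theorem therefore gives one protocol satisfying (6) for all $\theta$, after enlarging $C$. Under flooding, each agent can run its own such rule.

For ii), let $\Xi$ be the sum in (7), and take the prior proportional to its terms. Then $\ln\Xi=H(\theta^N)-W_k-C(\mathbb EK+1)$, which is nonpositive by (5). $\square$

For example, take $\lambda=\ln\binom{N-1}{K}+(K+1)\ln(2M)$. This gives a protocol that does not know $K$ and has

$$
W_k(\theta)\le K\ln(N/K)+O(K+1)\tag{8}
$$

on every sequence. If $1\le K\le N/(2T)$, there are at least $(N/2K)^K$ separated sequences with $K$ changes. By (7), the bound (8) is then the minimax value, up to $O(K)$.

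## IV. The Rare-Change Regime

Let $\{\theta_n\}_{n\in\mathbb Z}$ be a stationary Markov chain that moves from $i$ to $j\ne i$ with probability $\varepsilon Q_{ij}$. Here $Q$ is an irreducible rate matrix with stationary law $\pi$. Let $P_k^\star(\varepsilon)$ be the smallest error probability of agent $k$, over protocols that have been running since the infinite past.

For $i\ne j$, let $L=\ln(f_j/f_i)$. Define

$$Z=\sum_{t\ge1}e^{L_1+\dots+L_t},$$

where the $L_t$ are independent copies of $L$ under $\mathbb P_i$. With $V$ independent of $Z$ and uniform on $(0,1)$, set

$$
\kappa_{ij}=\frac{\mathbb E_jL^2}{2D(j\|i)}-D(j\|i)-\mathbb E\ln(Z+V).\tag{9}
$$

**Theorem 3** *(Exact asymptotics). Suppose that, for each pair $i\ne j$ with $Q_{ij}>0$, the variable $L$ is nonarithmetic, that is, not concentrated on a set $a\mathbb Z$. Then, as $\varepsilon\to0$,*

$$
\boxed{P_k^\star(\varepsilon)=\varepsilon\sum_{i\ne j:\,Q_{ij}>0}\frac{\pi_iQ_{ij}}{D(j\|i)}\left[\ln\frac1{\varepsilon Q_{ij}}+\kappa_{ij}+\sum_{\ell=1}^S\delta_{k\ell}D_\ell(j\|i)\right]+o(\varepsilon)}\tag{10}
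$$

*Without the nonarithmetic condition, the formula holds with remainder $O(\varepsilon)$.*

*Proof:* See Appendix C. $\square$

### A. Main Implications of Theorem 3

The centralized optimum $P_c^\star$ corresponds to $\delta_{k\ell}\equiv0$. In the nonarithmetic case, the price of decentralization is therefore

$$
P_k^\star-P_c^\star=\varepsilon\sum_{i\ne j}\pi_iQ_{ij}\sum_\ell\frac{D_\ell(j\|i)}{D(j\|i)}\,\delta_{k\ell}+o(\varepsilon).\tag{11}
$$

Each change costs agent $k$ its mean distance from the other agents, weighted by their shares of the information about that change. In particular, $P_k^\star/P_c^\star\to1$. The persistent multiplicative loss found in [7] for a fixed hypothesis disappears when the hypothesis drifts.

The proof also bounds the trade-off between reliability and adaptation for an arbitrary rule. Suppose a decision equals $j$ with probability at most $\alpha$ when $i$ has always been true. Let $\beta_t$ be its error probability when a change from $i$ to $j$ has affected the last $t$ slots. With $B=\lceil\ln^2(1/\alpha)\rceil$ and $\alpha$ small,

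$$
\sum_{t=1}^{B}\beta_t\ \ge\ \frac{\ln(1/\alpha)}{D(j\|i)}-C.\tag{12}
$$

## V. Clipped Diffusion

The protocols above use flooding. We now give a strategy that exchanges only the state of each agent.

Let $A=[a_{k\ell}]$ be a primitive right-stochastic matrix compatible with the graph. Let $p$ be its left Perron vector, normalized to sum to one. If $A$ is doubly stochastic, then $1/p_k=S$. Let $x_k(n)\in\mathbb R^M$ have entries $\ln f_{k,m}(d_k(n))$. For a level $h>0$, define

$$
[\mathrm{clip}_h(y)]_m=\max\Big\{y_m,\ \max_{m'}y_{m'}-h\Big\}.
$$

Starting from $y_k(0)=0$, the agents compute

$$
\boxed{v_k(n)=\mathrm{clip}_h\big(y_k(n-1)\big)+\frac{x_k(n)}{p_k},\qquad y_k(n)=\sum_\ell a_{k\ell}\,v_\ell(n)}\tag{13}
$$

and each decides for a largest entry of its $y_k(n)$. Only differences between entries matter, so a message consists of $M-1$ numbers. For $M=2$, the rule replaces the factor $1-\mu$ of linear diffusion by truncation to $[-h,h]$.

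A *segment* is a maximal run of slots with the same hypothesis.

**Theorem 4** *(Performance on every sequence). There are constants $h_0,c_0,C$ with the following property. Let $h\ge h_0$, fix any sequence of hypotheses, and consider a segment with hypothesis $j$. For $m\ne j$, the probability that some agent decides $m$ in the $t$-th slot of the segment is at most*

$$
\boxed{Ce^{-h}+b_m(t),\qquad\text{where}\quad\sum_{t\ge1}b_m(t)\le\frac{h}{D(j\|m)}+C}\tag{14}
$$

*Moreover, $\sum_tb_m(t)\le C$ if the segment is the first one, or if the preceding segment has at least $c_0h$ slots and its hypothesis is not $m$.*

*Proof:* See Appendix D. $\square$

### A. Optimality

Let $K'$ be the number of changes preceded by a segment of fewer than $c_0h$ slots. Summing (14) gives

$$
X_k\le\sum_{s=1}^K\frac h{D_s}+C\big(K+1+hK'+Ne^{-h}\big).\tag{15}
$$

The same bound holds for $W_k$, with $Kh$ as its first term. Three consequences follow.

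- **Reliability versus adaptation.** The steady-state error is at most $Ce^{-h}$. A change from $i$ to $j$ after a long segment costs at most $h/D(j\|i)+C$ further errors. This matches (12) up to an additive constant, for all pairs at once.

- **Worst-case drift.** Take $h=\ln(N/K)\ge h_0$. The strategy attains the minimax value (8) on all sequences with $K'=0$.

- **Markov drift.** Take $h=\ln(1/\varepsilon)$. The expected number of changes from $i$ to $j$ is $(N-1)\varepsilon\pi_iQ_{ij}$, and $\mathbb EK'\le1+CN\varepsilon^2h$. Hence (15) and Theorem 3 give

$$
\boxed{\limsup_{N\to\infty}X_k/N\le P_k^\star(\varepsilon)+O(\varepsilon)}\tag{16}
$$

The strategy does not use $Q$. Knowing $\varepsilon$ within a constant factor is enough for (16).

## VI. Examples of Application

### A. Scheduled Changes

Suppose two hypotheses alternate. The changes are independent, and each is uniform over its own window of $B$ slots. The windows lie inside the horizon and are at least $T$ slots apart. By (4), the changes cost $(\ln B)/D_s+O(1)$ errors each on average, however far apart the windows are.

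### B. A Line of Identical Sensors

For identical sensors, (11) is the rate of changes times $S^{-1}\sum_\ell\delta_{k\ell}$. An agent at the end of a line therefore pays $(S-1)(S-2)/(2S)$ extra errors per change. This price grows with $S$, while the leading term of (10) decreases as $1/S$.

### C. Comparison with Linear Diffusion

Consider the setting of [1]: hypotheses $0$ and $1$, identical sensors, and a doubly stochastic $A$. The recursion is

$$y_k(n)=\sum_\ell a_{k\ell}\big[(1-\mu)y_\ell(n-1)+\mu x_\ell(n)\big].$$

Here $x$ is any scalar statistic with means $m_0<m_1$ and finite logarithmic moment generating functions $\psi_0,\psi_1$. The threshold is $\gamma\in(m_0,m_1)$. By [1, Theorem 4], the steady-state error under hypothesis $i$ is $\exp\{-S\,\Omega_i/\mu+o(1/\mu)\}$, where

$$
\Omega_i=\sup_t\Big[\gamma t-\int_0^t\frac{\psi_i(u)}u\,du\Big].
$$

**Proposition 1** *(Linear diffusion is strictly suboptimal). Choose $h=S\min(\Omega_0,\Omega_1)/\mu$, so that (13) achieves the worse of these two exponents under both hypotheses. Count the expected errors in the $\lceil\mu^{-2}\rceil$ slots after a change from steady state, in either direction. As $\mu\to0$, the ratio of the count for linear diffusion to the count for (13) has limit inferior strictly greater than one.*

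*Proof:* By symmetry, consider a change from $0$ to $1$. Put $\tau=\ln\frac{m_1-m_0}{m_1-\gamma}$, and let $D_1=D_1(1\|0)$ be the single-sensor divergence.

After $t$ slots, the linear statistic has mean $m_1-(m_1-m_0)(1-\mu)^t$ and variance $O(\mu)$. By Chebyshev's inequality it makes at least $(\tau-o(1))/\mu$ errors. By Theorem 4, strategy (13) makes at most $\Omega_0/(\mu D_1)+O(1)$. It remains to show that $\Omega_0<\tau D_1$.

Jensen's inequality gives $\psi_0(u)>um_0$ for $u\ne0$. After a change of measure it also gives $\psi_0(u)\ge um_1-D_1$. Thus $\psi_0(t)/t$, which equals $m_0$ at zero, reaches $\gamma$ at some $t>0$, and the supremum defining $\Omega_0$ is attained there. Using the second bound for $r\le\tau$ and the first for $r>\tau$,

$$
\int_0^t\frac{\psi_0(u)}u\,du=\int_0^\infty\psi_0(te^{-r})\,dr>tm_1(1-e^{-\tau})-\tau D_1+tm_0e^{-\tau}=\gamma t-\tau D_1 .
$$

This proves the claim. $\square$

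For a Gaussian shift in mean, with the log-likelihood ratio and $\gamma=0$, we have $\Omega_0=\Omega_1=D_1/2$ and $\tau=\ln2$. The ratio is then at least $2\ln2\approx1.39$.

## VII. Concluding Remarks and Open Issues

The cost of tracking a hypothesis is the entropy of its changes, measured in units of the divergence that the network collects per slot. Decentralization adds a bounded cost per change, and clipping lets diffusion reach the limit up to a cost of the same order.

Several questions remain. Our constants depend on the network, so the results do not cover graphs whose diameter grows as fast as the adaptation time. We have not shown that messages of the size used in (13) can attain the exact second term of (10). The protocols for general drift are not claimed to be computationally efficient. Finally, the observation densities are assumed known.

## Appendix A: Proof of Theorem 1

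A *predictor* $\phi$ chooses a hypothesis $\phi_n$ from $d^{n-1}$ and independent randomization. Define $X(\phi)$ and $W(\phi)$ as in (1).

Any protocol gives the predictor $\phi_n=\hat\theta_k(n-1)$, with $\phi_1$ arbitrary. Conversely, any predictor gives the flooding protocol $\hat\theta_k(n)=\phi_{n-R}$, with arbitrary decisions for $n\le R$. A shift by $r$ slots changes the target hypothesis in at most $rK$ slots. Each conversion therefore increases either loss by at most $C(\mathbb EK+1)$. It suffices to prove Theorems 1 and 2 for predictors.

Let $q_n$ and $q_n^+$ be the laws of $\theta_n$ given $d^{n-1}$ and given $d^n$. Write $f_q=\sum_jq(j)f_j$. For any density $g$,

$$\sum_jq(j)D(f_j\|g)=\sum_jq(j)D(f_j\|f_q)+D(f_q\|g).$$

The chain rule gives $I=\sum_n\mathbb E\,D(f_{\theta_n}\|f_{q_n})$. Hence every predictor satisfies

$$
W(\phi)=I+\sum_n\mathbb E\,D(f_{q_n}\|f_{\phi_n})\ \ge\ I.\tag{17}
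$$

Let $\phi_n^\star$ maximize $q_n$, and put $u_n=1-q_n(\phi_n^\star)$.

**Lemma 1.** $\sum_n\mathbb Eu_n^2\le C(\mathbb EK+1)$.

Write $f_{q_n}=(1-u_n)f_{\phi_n^\star}+u_ng$, where $g$ is a mixture of the other densities. Divergence is at most the $\chi^2$ divergence, which is convex. Thus

$$D(f_{q_n}\|f_{\phi_n^\star})\le u_n^2\max_{i,j}\chi^2(f_j\|f_i),$$

and the maximum is finite by Assumption 1. Lemma 1 and (17) give

$$
W(\phi^\star)\le I+C(\mathbb EK+1),\tag{18}
$$

which proves the theorem.

*Proof of Lemma 1.* Let $\zeta=\min_{i\ne j}\|f_i-f_j\|_1>0$. Bayes' rule gives

$$
\mathbb E\big[\|q_n^+\|_2^2\mid d^{n-1}\big]-\|q_n\|_2^2=\sum_jq_n(j)^2\chi^2(f_j\|f_{q_n})\ge\sum_jq_n(j)^2\|f_j-f_{q_n}\|_1^2.
$$

The two largest entries of $q_n$ are both at least $u_n/(M-1)$. Keeping these two terms and using the triangle inequality, the right side is at least $\zeta^2u_n^2/(2(M-1)^2)$.

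Between slots,

$$
\|q_{n-1}^+\|_2^2-\|q_n\|_2^2\le2\sum_jq_{n-1}^+(j)\big(q_{n-1}^+(j)-q_n(j)\big)\le2\,\mathbb P[\theta_n\ne\theta_{n-1}\mid d^{n-1}].
$$

All squared norms lie in $[0,1]$. Taking expectations and telescoping,

$$\sum_n\mathbb Eu_n^2\le2(M-1)^2\zeta^{-2}(1+2\mathbb EK).\qquad\square$$

## Appendix B: Proof of Theorem 2

We first state a lemma for a single change. Its proof follows that of the theorem.

**Lemma 2.** *On the slots $b,\dots,N$, let the hypothesis be $i$ before a random time $\nu\in[b,N]$ and $j$ from $\nu$ on. Let $H$ be the entropy of $\nu$, and let $D=D(j\|i)$. There are constants $C,C_1$ such that every predictor $\psi$ satisfies*

$$
W(\psi)\ge H-C,\qquad \frac HD-C\le X(\psi)\le\frac HD+C_1\big(W(\psi)-H\big)+C.\tag{19}
$$

By the first inequality, we may enlarge $C_1$ at the price of enlarging $C$. We take $C_1\ge1/D_{\min}$, where $D_{\min}=\min_{i\ne j}D(j\|i)$.

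*Reduction to single changes.* Fix a predictor $\phi$. Put $b_0=1$ and $b_s=\min(\nu_s+T,N+1)$. By separation, the window $J_s=[b_{s-1},b_s)$ contains the $s$-th change and no other.

Condition on the variables that define $H_s$. They determine $b_{s-1}$, the two hypotheses $i,j$ of the change, and all hypotheses before slot $b_{s-1}$. The data before $b_{s-1}$ are then independent of $\nu_s$ and act as randomization. Let $X^{(s)}$ and $W^{(s)}$ be the conditional losses of $\phi$ on $J_s$.

Consider the experiment of Lemma 2 with $b=b_{s-1}$ and with $\nu$ distributed as $\nu_s$. Its data can be taken equal to the actual data before slot $b_s$. Let $\psi$ follow $\phi$ until some block of $T$ consecutive slots of the experiment has a positive sum of $\ln(f_j/f_i)$. From the next slot on, let $\psi$ decide $j$.

A block drawn entirely under one of the two hypotheses has the wrong sign with probability at most $\rho^T$. Hence, outside an event of probability at most $(N+1)\rho^T\le2/N$, no block before $\nu$ triggers the switch, and the block starting at $\nu$ is positive if it fits in the horizon.

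Outside that event, the errors of $\psi$ are exactly the errors of $\phi$ on an initial part of $J_s$. Each remaining error of $\phi$ on $J_s$ has weight at least $D_{\min}$. The exceptional event contributes $O(1)$ to all losses. Therefore

$$
W(\psi)\le W^{(s)}+C,\qquad -C\le X^{(s)}-X(\psi)\le C_1\big(W^{(s)}-W(\psi)\big)+C.
$$

Combining this with (19),

$$
W^{(s)}\ge H_s-C,\qquad\frac{H_s}{D_s}-C\le X^{(s)}\le\frac{H_s}{D_s}+C_1\big(W^{(s)}-H_s\big)+C.\tag{20}
$$

*Summation.* The sequence is specified by $\theta_1$ and then, repeatedly, by the next destination (or the absence of a further change) and the time of that change. The chain rule gives

$$
0\le H(\theta^N)-\mathbb E\sum_{s\le K}H_s\le(\mathbb EK+2)\ln M.\tag{21}
$$

Summing (20) and using (21) proves the lower bounds in (4) and (5). The upper bound in (5) follows from (18), because $I\le H(\theta^N)$.

On the slots after $J_K$, the number of errors is at most $C_1$ times their weight. Summing the last inequality of (20) therefore gives

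$$
X(\phi)\le\mathbb E\sum_{s\le K}\frac{H_s}{D_s}+C_1\Big(W(\phi)-\mathbb E\sum_{s\le K}H_s\Big)+C\,\mathbb EK.
$$

For $\phi=\phi^\star$, the term in parentheses is at most $C(\mathbb EK+1)$, by (18) and (21). This proves (4). $\square$

*Proof of Lemma 2.* We use the notation of Appendix A for this experiment, and call its maximum-posterior predictor $\psi^\star$.

Let $g_t$ be the density of the data given $\nu=t$. Bound the conditional entropy of $\nu$ by the cross-entropy with the law proportional to $\sqrt{g_t}$. By Jensen's inequality,

$$
H-I\le\mathbb E\ln\sum_t\sqrt{g_t/g_\nu}\le\mathbb E\ln\sum_t\rho^{|t-\nu|}\le\ln\frac{1+\rho}{1-\rho}.
$$

With (17) and (18), this gives $W(\psi)\ge H-C$ and $W(\psi^\star)=H+O(1)$.

Next we show that $\psi^\star$ makes $O(1)$ errors before the change. Let $a_n=q_n(i)$. Since the hypothesis never returns to $i$, we have $a_{n+1}\le q_n^+(i)$. Thus

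$$
\mathbb E[\sqrt{a_{n+1}}\mid d^{n-1}]\le\sqrt{a_n}\int\sqrt{f_if_{q_n}}\le\sqrt{a_n}\Big(1-\tfrac18\|f_i-f_{q_n}\|_1^2\Big).
$$

If $a_n\le1/2$, then $\|f_i-f_{q_n}\|_1\ge\zeta/2$. Telescoping gives

$$
\sum_n\mathbb P[\theta_n=i,\ \psi_n^\star=j]\le\sum_n\mathbb E\big[\sqrt{a_n}\,\mathbf 1\{a_n\le1/2\}\big]\le32/\zeta^2.
$$

All other errors of $\psi^\star$ have weight $D$. Hence $X(\psi^\star)=H/D+O(1)$. Since $\psi^\star$ minimizes each error probability, the lower bound on $X(\psi)$ follows.

Finally, $\|f_{q_n}-f_{\psi_n^\star}\|_1\le2u_n$. By the triangle inequality and Pinsker's inequality,

$$
\zeta^2\,\mathbf 1\{\psi_n\ne\psi_n^\star\}\le4D(f_{q_n}\|f_{\psi_n})+8u_n^2.
$$

By (17) and Lemma 1, the expected number of disagreements between $\psi$ and $\psi^\star$ is at most $4\zeta^{-2}(W(\psi)-H)+C$. This proves the upper bound. $\square$

## Appendix C: Proof of Theorem 3

Fix agent $k$ and time $0$. Let $\Lambda_t^{ij}$ be the likelihood ratio of $j$ against $i$ for those data of the last $t$ slots that can reach $k$:

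$$
\Lambda_t^{ij}=\prod_{r=0}^{t-1}\ \prod_{\ell:\,\delta_{k\ell}\le r}\frac{f_{\ell,j}}{f_{\ell,i}}\big(d_\ell(-r)\big).
$$

Define $U_{ij}(x)=\mathbb E_i\min\big(x,\sum_{t\ge1}\Lambda_t^{ij}\big)$. The theorem follows at once from two lemmas.

**Lemma 3.** $\displaystyle P_k^\star=\sum_{i\ne j:\,Q_{ij}>0}\pi_i\,\varepsilon Q_{ij}\,U_{ij}\big(1/(\varepsilon Q_{ij})\big)+o(\varepsilon)$.

**Lemma 4.** *As $x\to\infty$,*

$$D(j\|i)\,U_{ij}(x)=\ln x+\kappa_{ij}+\sum_\ell\delta_{k\ell}D_\ell(j\|i)+o(1)$$

*if $L$ is nonarithmetic. In general, the same holds with remainder $O(1)$.*

*Proof of Lemma 3.* Let $B=2\lceil\ln^2(1/\varepsilon)\rceil$, and let $P^g$ be the optimal error probability when $\theta_{-B}$ is also revealed. Clearly $P^g\le P_k^\star$. By the Markov property, an optimal aided rule uses only $\theta_{-B}$ and data from the slots $(-B,0]$.

*Step 1: the revealed state is not needed.* Compute maximum-likelihood estimates of a constant hypothesis from the three blocks

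$$(-2B,-B],\qquad(-B,-B/2],\qquad(-B/2,-R].$$

All these data reach $k$ by time $0$. If the first two estimates agree, run the aided rule with their common value. Otherwise, output the third estimate.

Except with probability $O(\varepsilon^2B^2+\rho^{B/2-R})=o(\varepsilon)$, there is at most one change in $(-2B,0]$, and every block with a constant hypothesis is decoded correctly. In that case, at least one of the first two estimates equals $\theta_{-B}$. If they agree, the output is that of the aided rule. If they disagree, the change occurred by slot $-B/2$, and the third estimate equals $\theta_0$. Hence $P_k^\star=P^g+o(\varepsilon)$.

*Step 2: at most one change.* Given $\theta_{-B}=i$:

- the path with no change has probability $1-O(\varepsilon B)$;
- each path with one change, to $j$, has probability $\varepsilon Q_{ij}(1+O(\varepsilon B))$;
- all other paths have total probability $O(\varepsilon^2B^2)$.

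Put $a_j=\varepsilon Q_{ij}\sum_{t\le B}\Lambda_t^{ij}$ for $j\ne i$. The error probability of a rule $\phi$ is then $(1+O(\varepsilon B))\,r_i(\phi)+O(\varepsilon^2B^2)$, where

$$
r_i(\phi)=\mathbb E_i\Big[\mathbf 1\{\phi\ne i\}+\sum_{j\ne i}a_j\mathbf 1\{\phi\ne j\}\Big].
$$

The constant rule $\phi=i$ has $r_i=O(\varepsilon B)$. It follows that $P^g=\sum_i\pi_i\min_\phi r_i(\phi)+o(\varepsilon)$. Minimizing inside the expectation, with $j^\star$ an index of the largest $a_j$,

$$
\min_\phi r_i(\phi)=\sum_{j\ne i}\mathbb E_i\min(1,a_j)+\mathbb E_i\sum_{j\ne i,j^\star}(a_j-1)^+.\tag{22}
$$

*Step 3: the last term is negligible.* For distinct $i,j,m$, the integral $\int f_j^\beta f_m^\beta f_i^{1-2\beta}$ is continuous in $\beta$ and is at most $\rho$ at $\beta=1/2$. Choose $\beta\in(1/2,1)$ such that all these integrals are at most one. Also $\int f_j^\beta f_i^{1-\beta}\le1$.

By independence, $\mathbb E_i(\Lambda_t^{ij}\Lambda_{t'}^{im})^\beta\le C$ for all $t,t'$. The constant accounts for the $R$ most recent slots, whose data may be incomplete. Since $(a_j-1)^+\le(a_ja_{j^\star})^\beta$ and $z\mapsto z^\beta$ is subadditive, the last term of (22) is $O(\varepsilon^{2\beta}B^2)=o(\varepsilon)$.

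Finally, $\min(x,z)\le\sqrt{xz}$ and $\mathbb E_i\sqrt{\Lambda_t^{ij}}\le\rho^{t-R}$ for $t\ge R$. Thus

$$
0\le U_{ij}(x)-\mathbb E_i\min\Big(x,\sum_{t\le B}\Lambda_t^{ij}\Big)\le C\sqrt x\,\rho^B.\tag{23}
$$

This removes the truncation in (22) at a cost $o(\varepsilon)$. $\square$

*Proof of Lemma 4.* Write $D=D(j\|i)$ and drop the indices $i,j$. We use the following renewal theorem [18]. If $Y_t$ is a random walk whose increments $L$ have mean $D>0$ and finite second moment, then

$$F(y)=\sum_{t\ge1}\mathbb P[Y_t\le y]$$

differs from $y^+/D$ by a bounded amount. If $L$ is nonarithmetic, the difference tends to $\mathbb EL^2/(2D^2)-1$ as $y\to\infty$. We apply this under $\mathbb P_j$.

*Step 1: complete data.* Let $u(y)=\mathbb E\min(e^y,Z)$. Since $\mathbb E\sqrt Z\le\sum_{t\ge1}\rho^t<\infty$, we have $u(y)\le Ce^{y/2}$, and $\ln(Z+V)$ is integrable.

Write $Z=e^{L_1}(1+Z')$, where $Z'$ is an independent copy of $Z$. Changing the law of $L_1$ from $\mathbb P_i$ to $\mathbb P_j$ gives

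$$u(y)=\mathbb E_j\big[u(y-L)+g(y-L)\big],$$

where

$$g(y)=\mathbb E\big[\min(e^y,1+Z)-\min(e^y,Z)\big]=\mathbb P[\ln(Z+V)\le y].$$

Iterate this equation. After $t$ steps the remainder is $\mathbb E_ju(y-Y_t)\le Ce^{y/2}\rho^t$, which tends to zero. Therefore

$$u(y)=\mathbb E\,F\big(y-\ln(Z+V)\big).$$

It follows that $u(y)-y^+/D$ is bounded. In the nonarithmetic case it tends to $\kappa_{ij}/D$ as $y\to\infty$, by dominated convergence.

*Step 2: delayed data.* All data from slots up to $-R$ have arrived. Hence

$$\sum_{t\ge1}\Lambda_t=\sum_{t=1}^{R}\Lambda_t+\Lambda_RZ',$$

where $\Lambda_0=1$ and $Z'$ is a copy of $Z$, independent of $\Lambda_1,\dots,\Lambda_R$. The finite sum has mean $R$ under $\mathbb P_i$. By dominated convergence and a change of measure,

$$
U(x)=R+\mathbb E_i\min(x,\Lambda_RZ')+o(1)=R+\mathbb E_j\,u(\ln x-\ln\Lambda_R)+o(1).
$$

Now $\mathbb E_j\ln\Lambda_R=\sum_\ell(R-\delta_{k\ell})D_\ell(j\|i)$. Inserting the estimate of Step 1 and using dominated convergence again, the terms in $R$ cancel and the lemma follows. $\square$

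*Proof of (12).* For any decision $\phi$ and any $x>0$,

$$
\sum_{t\le B}\beta_t+x\,\mathbb P_i[\phi=j]=\mathbb E_i\Big[\mathbf 1\{\phi\ne j\}\sum_{t\le B}\Lambda_t^{ij}+x\,\mathbf 1\{\phi=j\}\Big]\ge\mathbb E_i\min\Big(x,\sum_{t\le B}\Lambda_t^{ij}\Big).
$$

Take $x=1/\alpha$, and apply (23) and Lemma 4. $\square$

## Appendix D: Proof of Theorem 4

For a vector $y$, write $\|y\|=\max_my_m-\min_my_m$. Let $\xi(n)=\sum_\ell\|x_\ell(n)\|$. By Assumption 1, this variable has all exponential moments under every hypothesis.

By Perron's theorem, there are $\lambda\in(0,1)$ and $c\ge\max_\ell1/p_\ell$ such that $|[A^{t+1}]_{k\ell}/p_\ell-1|\le c\lambda^t$ for all $t\ge0$. Define

$$\eta(n)=c\sum_{t=0}^{n-1}\lambda^t\xi(n-t).$$

Let $j$ be the hypothesis of the segment, and put $L_m(n)=\ln\frac{f_m}{f_j}(d(n))$. Fix $\beta=3/4$. Then $\mathbb E_je^{L_m}=1$, and $\mathbb E_je^{\beta L_m}\le\rho_0$ for some $\rho_0<1$, uniformly over $m\ne j$.

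Logarithmic moment generating functions are convex. Hence, under any hypothesis,

$$
\mathbb Ee^{sL_m+w\xi}\le e^{Cw}\,\mathbb Ee^{sL_m},\qquad s\in\{0,\beta,1\},\quad0\le w\le\frac{4c}{1-\lambda}.\tag{24}
$$

In particular, $\mathbb Ee^{4\eta(n)}\le C$ for every $n$ and every sequence of hypotheses.

The following lemma is proved at the end.

**Lemma 5.** *For $m\ne j$ and independent data drawn under $j$, let $G_t=\sum_{r=0}^{t-1}\big(L_m(r)+c\lambda^r\xi(r)\big)$. For every real $u$,*

$$
\text{(a)}\ \ \sum_{t\ge1}\mathbb P[G_t\ge u]\le Ce^{-u},\qquad\text{(b)}\ \ \sum_{t\ge1}\mathbb P[G_t\ge-u]\le\frac{u^+}{D(j\|m)}+C.
$$

*Step 1: removing the network.* Define

$$
e_k(n)=\sum_{t=0}^{n-1}\sum_\ell\Big(\frac{[A^{t+1}]_{k\ell}}{p_\ell}-1\Big)x_\ell(n-t),\qquad z_k(n)=y_k(n)-e_k(n).
$$

Then $\|e_k(n)\|\le\eta(n)$. Since a clipped vector has $\|\cdot\|\le h$, we also have $\|z_k(n)\|\le h+2\eta(n)$. Substitution in (13) gives

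$$
z_k(n)=\sum_\ell a_{k\ell}\big[\mathrm{clip}_h(y_\ell(n-1))-e_\ell(n-1)\big]+\sum_\ell x_\ell(n).
$$

Entry $m$ of the bracket lies between $z_{\ell,m}$ and $\max\{z_{\ell,m},\ \max_{m'\ne m}z_{\ell,m'}-h+\eta\}$, all evaluated at time $n-1$.

Set $\Delta_m(n)=\max_k[z_{k,m}(n)-z_{k,j}(n)]$, so that $\Delta_j=0$. Use the upper bound for entry $m$ and the lower bound for entry $j$. For $m\ne j$, this gives

$$
\Delta_m(n)\le L_m(n)+\max\Big\{\Delta_m(n-1),\ \max_{m'\ne m}\Delta_{m'}(n-1)-h+\eta(n-1)\Big\}.\tag{25}
$$

If some agent decides $m$ at time $n$, then $\Delta_m(n)+\eta(n)\ge0$.

*Step 2: expansion in paths.* Let the segment start at slot $n_0+1$, and let $n$ belong to it. Unroll (25) backward until either hypothesis $j$ or time $n_0$ is reached. This bounds $\Delta_m(n)+\eta(n)$ by the largest *score*

$$
\Delta_{\sigma_\tau}(\tau)+\sum_{u=\tau+1}^nL_{\sigma_u}(u)+\sum_{u:\,\sigma_u\ne\sigma_{u-1}}\big(\eta(u-1)-h\big)+\eta(n)
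$$

of a path $\sigma_\tau,\dots,\sigma_n$ with $\sigma_n=m$ and $\sigma_u\ne j$ for $u>\tau$. There are two kinds of path:

- a *new* path has $\sigma_\tau=j$ and $n_0\le\tau<n$;
- an *old* path has $\tau=n_0$ and $\sigma_\tau\ne j$.

For an old path, we bound the first term of the score by $h+2\eta(n_0)$.

Consider a path with $t=n-\tau$ steps and $r$ jumps. Its $\eta$ terms add up to $\sum_uw_u\xi(u)$, with deterministic weights satisfying

$$0\le w_u\le\frac{3c}{1-\lambda},\qquad\sum_uw_u\le\frac{(r+3)c}{1-\lambda}.$$

By independence and (24), $\mathbb Ee^{\beta\,\rm score}\le C^{r+1}\rho_0^te^{-\beta rh}$ for a new path. For an old path there is an extra factor $e^{\beta h}$.

There are at most $\binom trM^{r+1}$ such paths. Also,

$$\sum_{r\ge r_0}\binom tra^r\le(ta)^{r_0}(1+a)^t.$$

Take $a=CMe^{-\beta h}$, and choose $h_0$ so that $\rho_0(1+a)\le\rho_1<1$ for all $h\ge h_0$. For $r_0\in\{0,1,2\}$, summing over paths with $t$ steps and at least $r_0$ jumps gives

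$$
\sum\mathbb Ee^{\beta\,\rm score}\le C\,t^{r_0}\rho_1^t\,e^{-\beta r_0h}\times\begin{cases}1&\text{for new paths,}\\ e^{\beta h}&\text{for old paths.}\end{cases}\tag{26}
$$

Every new path has a jump. Hence $\mathbb Ee^{\beta\Delta_m(n)}\le Ce^{-\beta h}+Ce^{\beta h}\rho_1^{n-n_0}$. With $c_0=2\beta/\ln(1/\rho_1)$, it follows that

$$
\mathbb E\big(\Delta_m(n)+h\big)^+\le C\qquad\text{whenever }n-n_0\ge c_0h.\tag{27}
$$

*Step 3: new paths.* By (26) and Markov's inequality, the probability that some new path with at least two jumps has a nonnegative score is at most $Ce^{-2\beta h}\le Ce^{-h}$.

The new path with one jump and $t$ steps has score at most $-h+2\eta(n-t)+G_t$. Here $G_t$ is built from the last $t$ slots in reverse order and is independent of $\eta(n-t)$. Since $\mathbb P[2\eta(n-t)\ge z]\le Ce^{-2z}$ uniformly in $t$, Lemma 5(a) gives

$$
\sum_t\mathbb P[G_t+2\eta(n-t)\ge h]\le\sum_{z=0}^\infty Ce^{-2z}\sum_t\mathbb P[G_t\ge h-z-1]\le Ce^{-h}.
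$$

This is the first term in (14).

*Step 4: old paths.* Now $t=n-n_0$. By (26), old paths with at least one jump contribute probability at most $Ct\rho_1^t$.

The old path without jumps has score at most $\Delta_m(n_0)+\eta(n_0)+G_t$, where $G_t$ is independent of the data up to $n_0$. Thus (14) holds with

$$b_m(t)=Ct\rho_1^t+\mathbb P[\Delta_m(n_0)+\eta(n_0)+G_t\ge0].$$

Lemma 5(b) gives

$$
\sum_tb_m(t)\le\frac{\mathbb E\big(\Delta_m(n_0)+\eta(n_0)\big)^+}{D(j\|m)}+C.
$$

The numerator is always at most $h+C$, and it is zero for the first segment.

Suppose the preceding segment has hypothesis $i\ne m$ and at least $c_0h$ slots. Let $\Delta'_m$ be defined as $\Delta_m$, with $i$ in place of $j$. Then

$$\Delta_m(n_0)\le\Delta'_m(n_0)+h+2\eta(n_0).$$

By (27), applied to that segment, the numerator is at most $C$. This proves the theorem. $\square$

*Proof of Lemma 5.* (a) By (24), $\mathbb Ee^{G_t}\le C$ for all $t$. The process $e^{G_t}/\mathbb Ee^{G_t}$ is a nonnegative martingale of mean one. Let $\tau$ be the first $t\ge1$ with $G_t\ge u$. Optional stopping gives $\mathbb E[e^{G_\tau};\tau<\infty]\le C$.

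Given the process up to $\tau$, Markov's inequality and (24) bound the expected number of $t\ge\tau$ with $G_t\ge u$ by

$$\sum_{r\ge0}C\rho_0^re^{\beta(G_\tau-u)}\le Ce^{G_\tau-u}.$$

Taking expectations proves (a).

(b) By monotonicity, assume $u\ge0$. Put $Y_t=\sum_{r<t}L_m(r)$ and $\Gamma=c\sum_{r\ge0}\lambda^r\xi(r)$, so that $G_t\le Y_t+\Gamma$. Let $\tau$ be the first $t$ with $Y_t<-u$.

Lorden's inequality [19] states that a random walk with increments $J$ of positive mean overshoots any nonnegative level by at most $\mathbb E(J^+)^2/\mathbb EJ$ on average. Applying it to $-Y_t$, together with Wald's identity, gives $\mathbb E\tau\le u/D(j\|m)+C$.

If $G_{\tau+r}\ge-u$, then $Y_{\tau+r}-Y_\tau+\Gamma>0$. By Markov's inequality with exponent $\beta/2$ and the Cauchy-Schwarz inequality, this has probability at most $(\rho_0^r\,\mathbb Ee^{\beta\Gamma})^{1/2}$. The expectation is finite by (24), so the bound is summable in $r$. Adding $\mathbb E\tau$ proves (b). $\square$
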